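\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[noadjust]{cite}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sh}[1]{\mathcal{#1}}
\def\Ab{\bar{\sh{A}}}
\def\Ah{\hat{\sh{A}}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\fP{\mathfrak{P}}
\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Der{\operatorname{Der}}
\def\Coh{\operatorname{Coh}}
\def\Perf{\operatorname{Perf}}
\def\Hilb{\operatorname{Hilb}}
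\def\Alb{\operatorname{Alb}}
\def\qgr{\operatorname{qgr}}
\def\QGr{\operatorname{QGr}}
\def\gr{\operatorname{gr}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\Nrd{\operatorname{Nrd}}
\def\HH{\mathrm{HH}}
\def\GL{\mathrm{GL}}
\def\crys{\mathrm{crys}}
\def\vir{\mathrm{vir}}

\title[Calabi--Yau threefolds and finiteness over the center]{Non-commutative Calabi--Yau threefolds\\ and finiteness over the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donaldson--Thomas invariants of a non-commutative projective Calabi--Yau threefold have been constructed when it is finite over its center. We prove that this finiteness lifts from characteristic $p\geq 5$ to characteristic zero. Consequently, every Calabi--Yau threefold cut out of a quantum polynomial ring with arbitrary parameters, a quantum matrix algebra, or a homogenized enveloping algebra is given by a coherent sheaf of algebras on $\PP^3$, and has Donaldson--Thomas invariants. The proof identifies the obstruction to lifting the center with the leading term of a Chern--Simons class in crystalline cohomology.
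\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Donaldson--Thomas (DT) invariants \cite{Tho00} count sheaves on a Calabi--Yau threefold. Since they are built from the category of coherent sheaves, one would like to have them for every Calabi--Yau threefold in the non-commutative projective geometry of Artin and Zhang \cite{AZ94}. There, the role of coherent sheaves is played by the category $\qgr(A)$ of a graded algebra $A$.

The first examples were Kanazawa's quantum Fermat quintics \cite{Kan15}. Liu defined their DT invariants in \cite{Liu19}, and computed those of degree zero for the generic one in \cite{Liu20}. Both papers rest on the fact that a quantum Fermat quintic is finite over its center, so that $\qgr(A)$ is the category $\Coh(\sh{A})$ of modules over a coherent sheaf of algebras on $\PP^3$. In non-commutative geometry this is normally a very special property. A quantum projective space, for instance, has it only for special values of the parameters. So the scope of the theory depends on the following question: is every non-commutative projective Calabi--Yau threefold of the form $\Coh(\sh{A})$?

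\vspace{1mm}

In this paper, we show that the answer is yes as soon as $A$ is finite over its center modulo a single good prime $p\geq 5$. Our Calabi--Yau threefolds are smooth and satisfy $H^1(\sh{O})=0$; see Definition~\ref{def:CY}.

\begin{theorem}[= Theorem~\ref{thm:main}]
Let $W$ be the ring of Witt vectors of an algebraically closed field of characteristic $p\geq 5$, and let $A$ be a non-commutative projective Calabi--Yau threefold over $W$. If $A/pA$ is finite over its center, then
\[
\qgr(A)\cong\Coh(\sh{A})
\]
for a locally free coherent sheaf $\sh{A}$ of algebras on $\PP^3_W$.
\end{theorem}

No condition is placed on the rank of $A/pA$ over its center, which may be large and divisible by $p$. This matters because the standard non-commutative graded algebras do become finite over their centers modulo $p$, but with a rank that grows with $p$. We obtain a result over $\CC$.

\begin{theorem}[= Theorem~\ref{thm:quotient}]\label{thm:intro-quotient}
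Let $S$ be an Artin--Schelter regular algebra over $\CC$ with centrally finite reductions. If a graded quotient $A$ of $S$ is a Calabi--Yau threefold, then $\qgr(A)\cong\Coh(\sh{A})$ for a locally free coherent sheaf $\sh{A}$ of algebras on $\PP^3_{\CC}$.
\end{theorem}

The hypothesis on $S$ is made precise in Definition~\ref{def:reductions}. It holds for quantum polynomial rings and quantum matrix algebras with arbitrary parameters, for homogenized enveloping and Weyl algebras, and for polynomial extensions of Sklyanin algebras of dimension $3$ and $4$. The number of generators and the ideal defining $A$ are arbitrary.

\begin{corollary}[= Corollary~\ref{cor:DT}]
For $A$ as in Theorem~\ref{thm:intro-quotient}, the Hilbert schemes $\Hilb^h(A)$ are projective. If $\deg(h)\leq 1$, they carry symmetric obstruction theories and define DT invariants.
\end{corollary}

We do not settle the question for an algebra whose reductions are not finite over their centers. We do not know any noetherian Artin--Schelter regular algebra to which Theorem~\ref{thm:intro-quotient} fails to apply.

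\vspace{1mm}

The proof has three parts. The special fiber is an order on a normal threefold $X$. First, we attach to any family of its finite-dimensional modules, parameterized by a smooth variety $Y$, a \emph{Chern--Simons class} in $H^1_{\crys}(Y/W)$. Its leading term is the obstruction to lifting the modules. The class vanishes on the complete curves we need, because the Albanese variety of $X$ is trivial, and this lifts the center generically modulo $p^2$. Second, we show that a wildly ramified order admits no such lift. Hence the special fiber is Azumaya in codimension one. Third, there are now complete curves inside the Azumaya locus, and on them the Chern--Simons class kills the obstructions of all higher orders. We never show that the obstruction space is zero. We use the existence of the lift to all orders to control its leading term.

\vspace{1mm}

For surfaces, the expectation that only ruled surfaces admit quantizations which are not finite over their centers is part of Artin's conjecture \cite{Art97}, and deformations of orders were studied by Artin and de Jong \cite{AdJ}. The obstruction to lifting the center is the Poisson bracket used by Belov-Kanel and Kontsevich \cite{BK05}. Stewart and Vologodsky \cite{SV13} treat the case opposite to ours, in which this bracket is non-degenerate. Our Chern--Simons class is constructed with Quillen's cochains \cite{Qui88}. It was suggested by the crystalline nature of periodic cyclic homology, due to Petrov and Vologodsky \cite{PV19}, and by the shifted symplectic forms of \cite{BD21}. The statement on ramification is an analogue of Nakajima's obstruction to lifting wild automorphisms of curves modulo $p^2$ \cite{Nak86}.

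\subsection*{Notations}

We fix an algebraically closed field $k$ of characteristic $p\geq 5$, and put $W=W(k)$. A bar over a $W$-algebra or a $W$-linear map denotes reduction modulo $p$. Modules are left modules.

A \emph{graded algebra} over a commutative noetherian ring $R$ is a noetherian algebra $A=\bigoplus_{i\geq 0}A_i$ generated by $A_1$, with $A_0=R$ and each $A_i$ finitely generated projective over $R$. It is \emph{strongly noetherian} if $A\otimes_RR'$ is noetherian for every commutative noetherian $R$-algebra $R'$. We write $\QGr(A)$ for the category of graded modules modulo torsion, and $\qgr(A)$ for its subcategory of noetherian objects. The image of $A$ is $\sh{O}$, and $H^i(-)=\Ext^i(\sh{O},-)$.

\section{Non-commutative Calabi--Yau threefolds}

\subsection{The definition}

Let $A$ be a graded algebra over $R$, and suppose that $H^i$ vanishes on $\QGr(A)$ for $i\gg0$. Then the objects $\sh{O}(j)$ are compact generators of the derived category of $\QGr(A)$; see \cite[\S4]{BV03}. Let $\sh{C}(A)$ be the dg category of compact objects.

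\begin{definition}\label{def:CY}
Such an algebra $A$ is a \emph{(non-commutative projective) Calabi--Yau threefold} over $R$ if
\begin{enumerate}[(a)]
\item $\sh{C}(A)$ is smooth and proper over $R$;
\item there is a class $\xi\in\HH_3(\sh{C}(A)/R)$ which induces an isomorphism $\Delta^![3]\to\Delta$, where $\Delta$ is the diagonal bimodule and $\Delta^!$ is its bimodule dual;
\item $R\Hom(\sh{O},\sh{O})\cong R\oplus R[-3]$.
\end{enumerate}
\end{definition}

Condition (b) is the dg form of the statement that the Serre functor is $[3]$. Quantum Fermat quintic threefolds are examples.

Let $R\to R'$ be a map with $A\otimes_RR'$ noetherian. Cohomology in $\QGr(A\otimes_RR')$ can be computed in $\QGr(A)$, so the complexes $R\Hom(\sh{O},\sh{O}(j))$ commute with base change. Hence so does $\sh{C}(A)$, and Definition~\ref{def:CY} is stable under base change.

\subsection{Local algebras}

Throughout the rest of this section, and in Sections~\ref{sec:CS} and~\ref{sec:lift}, $A$ is a Calabi--Yau threefold over $W$ such that $\bar A$ is finite over its center.

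By Noether normalization, $\bar A$ is finite over a central polynomial subring $k[z_0,\ldots,z_d]$ whose generators have the same degree. Passing to a Veronese subalgebra changes neither $\QGr(A)$ nor $\sh{O}$ \cite[Proposition 5.10]{AZ94}, so we assume that this degree is $1$. Then $\bar A$ defines a coherent sheaf of algebras on $\PP^d_k$. Let $X\to\PP^d_k$ be the spectrum of its center, and let $\Ab$ be the corresponding sheaf on $X$. Thus $\qgr(\bar A)=\Coh(\Ab)$, and
\[
H^0(X,\Ab)=k,\qquad H^1(X,\Ab)=0.
\]

If an element of a $W$-algebra is central modulo $p$, then its $p^{r-1}$-th power is central modulo $p^r$. So for a product $z$ of linear forms in the $z_i$, with a lift $\tilde z\in A$, we can define
\[
\hat A_z=\bigoplus_{j\in\ZZ}\varprojlim_r\big((A/p^rA)[\tilde z^{-1}]\big)_j .
\]
This ring has a unit of degree one, so graded modules over it are the same as modules over $(\hat A_z)_0$. Localizing further in the same way, we obtain a sheaf of algebras $\Ah$ on $X$ whose sections over $X_z=(z\neq0)$ are $(\hat A_z)_0$. For an affine open set $V$, the algebra $\Ah(V)$ is $p$-adically complete and torsion-free, with reduction $\Ab(V)$.

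We call an affine open set \emph{small} if it lies in $X_z$ for a linear form $z$. Any finite subset of an open set of $X$ has a small neighborhood in that open set.

The complex $\hat A_z\otimes^L_AW$ is acyclic, because in each internal degree it is represented by a complex of complete torsion-free modules which is acyclic modulo $p$. So $\hat A_z\otimes^L_A-$ kills torsion modules. For small $V$ it induces dg functors
\[
\sh{C}(A)\to\Perf\big(\Ah(V)\big),
\]
compatible with restriction. Hochschild and cyclic complexes of $\Ah(V)$ will always be termwise $p$-adically completed. Let $\xi_V\in\HH_3(\Ah(V))$ be the image of $\xi$.

\begin{lemma}\label{lem:local-CY}
Let $V$ be small and $B=\Ah(V)$.
\begin{enumerate}[(a)]
\item The algebra $\bar B$ is homologically smooth, and cap product with $\bar\xi_V$ gives isomorphisms $\HH^i(\bar B,M)\cong\HH_{3-i}(\bar B,M)$ for all bimodules $M$.
\item The class $\xi_V$ lifts uniquely to negative cyclic homology. These lifts are compatible with restriction.
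\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $p$, the functor above is restriction to $V$, which is a localization. Smoothness and Calabi--Yau classes pass to localizations \cite[Proposition 3.10]{Kel11}. This gives (a).

In particular $\HH_j(\bar B)=0$ for $j>3$, and by completeness $\HH_j(B)=0$ for $j>3$. The obstructions to the lift in (b) lie in $\HH_4,\HH_6,\ldots$, and its ambiguities lie in $\HH_5,\HH_7,\ldots$.
\end{proof}

\subsection{The special fiber}

Recall that an order $\Lambda$ over a local ring $R$ is \emph{symmetric} if $\Hom_R(\Lambda,R)\cong\Lambda$ as bimodules.

\begin{proposition}\label{prop:special}
We have $d=3$, and the stalks of $\Ab$ on $\PP^3_k$ are free symmetric orders of finite global dimension. The scheme $X$ is a normal variety. The generic stalk of $\Ab$ is a central simple algebra, and its stalks in codimension one are symmetric hereditary orders. The Azumaya locus is smooth.
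\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local-CY}(a), finite-dimensional modules over $\Ab(X_{z_i})$ satisfy $3$-Calabi--Yau duality \cite[Lemma 4.1]{Kel08}. For a faithful finite algebra over a regular ring, this forces the ring to have dimension $3$ and the algebra to be locally a free symmetric order of global dimension $3$ \cite[Theorems 3.1 and 3.2]{IR08}.

The localization at a prime of height $h$ is again symmetric of finite global dimension, so it has global dimension $h$. It is therefore semisimple for $h=0$ and hereditary for $h=1$, and its center is regular in both cases. The center is also reflexive, being the kernel of a map of locally free sheaves. So $X$ is normal, and it is connected since $H^0(\Ab)=k$. Finally, the center of an Azumaya algebra of finite global dimension is regular.
\end{proof}

We write $U\subset X$ for the Azumaya locus and $n^2$ for the rank of $\Ab$ on $X$.

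\begin{lemma}\label{lem:albanese}
Every rational map from $X$ to an abelian variety is constant.
\end{lemma}

\begin{proof}
We may assume that $k$ is uncountable. Let $j:X^\circ\to X$ be the smooth locus, let $M$ be a line bundle on $X^\circ$, and put $\sh{M}=j_*(M\otimes\Ab)$. We claim that $\Ext^1_{\Ab}(\sh{M},\sh{M})=0$.

The module $\sh{M}$ is reflexive. By Proposition~\ref{prop:special} it is locally projective outside a finite set $\Sigma$. Its endomorphism sheaf is $\Ab^{\mathrm{op}}$, since both are reflexive and they agree on $X^\circ$. As $\Ab$ has depth $3$ at closed points,
\[
H^1(X\setminus\Sigma,\Ab)=H^1(X,\Ab)=0.
\]
So a self-extension of $\sh{M}$ splits outside $\Sigma$, and the splitting extends by reflexivity. This proves the claim.

The isomorphism class of a module without self-extensions is open in any flat family. There are thus only countably many such modules. Taking determinants, we see that $M^{\otimes n^2}$ takes only countably many values.

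A rational map $a$ to an abelian variety is defined on $X^\circ$. If it is not constant, then it is not constant on some smooth complete curve $C\subset X^\circ$. The pullbacks by $a$ of line bundles of degree zero then give a non-zero abelian subvariety of $\operatorname{Pic}^0(C)$. Its image under multiplication by $n^2$ is uncountable, which is a contradiction.
\end{proof}

\section{The Chern--Simons class}\label{sec:CS}

\subsection{A closed one-form}

Let $B=\Ah(V)$ with $V$ small. Let $T$ be the $p$-adic completion of a smooth $W$-algebra, and $\Omega_T^\bullet$ its completed de Rham complex.

\begin{definition}
A \emph{lift of level $r\geq1$} is a $W$-linear map $\rho:B\to M_n(T)$ which is a unital homomorphism modulo $p^r$. Its \emph{curvature} is
\[
\omega(a,b)=\rho(ab)-\rho(a)\rho(b)\in p^rM_n(T).
\]
\end{definition}

As $B$ is topologically free over $W$, every homomorphism $B\to M_n(T/p^r)$ comes from a lift of level $r$.

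We compute negative cyclic homology by the columns of index $\leq0$ of the cyclic bicomplex. Its vertical differentials are $b$ and $-b'$, and its horizontal differentials are $1-\lambda$ and $N$, where $\lambda$ is the cyclic operator. A chain of degree $m$ is a sequence $(c_m,c_{m+1},\ldots)$, with $c_q\in B^{\hat\otimes(q+1)}$ in the column $m-q$.

We use the calculus of cochains from \cite{Qui88}. Consider the convolution dg algebra of maps from the bar construction of $B$ to $M_n(\Omega_T^\bullet)[1/p]$. Its differential $\mathbf{d}$ is the sum of the bar and de Rham differentials. The map $\rho$ is an element of degree one, and with the Koszul sign convention
\[
F:=\mathbf{d}\rho+\rho^2=\omega+d\rho.
\]
For elements $f,g$, Quillen defines a Hochschild cochain $\tr^\natural(\partial f\cdot g)$. Here $\partial$ is a derivation and $\tr^\natural$ is a trace, both commuting with the differentials, and
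\[
\tr[f,g]=\pm\tr^\natural(\partial f\cdot g)\circ(1-\lambda),\qquad \tr^\natural(\partial f)=\pm\tr(f)\circ N.
\]
Put $\varphi=\tr(e^F)$ and $\psi=\tr^\natural(\partial\rho\cdot e^F)$. Explicitly,
\[
\psi(a_0,\ldots,a_q)=\pm\tr\big(\rho(a_0)\,e^F(a_1,\ldots,a_q)\big).
\]
The Bianchi identity $\mathbf{d}F=-[\rho,F]$ gives
\[
\begin{split}
\mathbf{d}\varphi&=-\tr[\rho,e^F]=\pm\psi\circ(1-\lambda),\\
\mathbf{d}\psi&=\tr^\natural(\partial F\cdot e^F)=\tr^\natural(\partial e^F)=\pm\varphi\circ N.
\end{split}
\]
So $\psi$ on the even columns and $\varphi$ on the odd columns define, with suitable signs, a $\ZZ/2$-graded chain map $\chi_\rho$ to the de Rham complex. A term of its $j$-form component which has $m$ factors $\omega$ has $j$ factors $d\rho$ and coefficient $\pm1/(m+j)!$. The sum converges because
\begin{equation}\label{eq:factorial}
v_p\big((m+1)!\big)\leq m/(p-1)\leq m/4.
\end{equation}

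Choose a cycle $c=(c_3,c_4,\ldots)$ representing the class in Lemma~\ref{lem:local-CY}(b). We define $\theta_\rho$ to be the one-form component of $\chi_\rho(c)$. It is closed, and its formation is compatible with homomorphisms of $T$ and of the pair $(B,c)$. Every term has $m\geq1$ factors $\omega$, and the terms with $m=1$ come from $c_3$ only. By \eqref{eq:factorial}, we have $\theta_\rho\in p^r\Omega^1_T$, and the terms with $m\geq2$ are divisible by $p^{r+1}$.

\begin{definition}
Two lifts $\rho,\rho'$ of level $r$ are \emph{$r$-homotopic} if there is a $W$-linear map $\sigma:B\to M_n(T[\![t]\!])$, with curvature in the ideal $p^{r-1}(p,t)$, whose values at $t=0$ and $t=p$ are $\rho$ and $\rho'$.
\end{definition}

Two lifts with the same reduction are $1$-homotopic, via $\sigma=\rho+t(\rho'-\rho)/p$.

\begin{lemma}\label{lem:invariance}
Let $\rho$ be a lift of level $r$.
\begin{enumerate}[(a)]
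\item Changing $c$ by a boundary changes $\theta_\rho$ by an element of $d(p^{r+1}T)$.
\item For $g\in\GL_n(T)$, we have $\theta_{g\rho g^{-1}}=\theta_\rho$.
\item If $\rho'$ is $r$-homotopic to $\rho$, then $\theta_{\rho'}-\theta_\rho\in d(p^{r+1}T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The change is the differential of the function component of $\chi_\rho(e)$, for a chain $e$ of degree $4$. Each term of this function has $m\geq2$ factors $\omega$ and coefficient $\pm1/m!$, so it is divisible by $p^{r+1}$.

(b) We may take $g$ to be the universal invertible matrix, over the completion of $T[\GL_n]$. From $d(g\rho g^{-1})=g(d\rho+[g^{-1}dg,\rho])g^{-1}$ we get
\[
\theta_{g\rho g^{-1}}=\theta_\rho+\mu(g^{-1}dg),
\]
where $\mu:M_n(T)\to T$ is $T$-linear and $\mu(1)=0$. Both $\theta$'s are closed. The component of $d\mu(g^{-1}dg)=0$ along $\GL_n$ says that $\mu$ kills commutators. Commutators and scalars span $M_n(T)[1/p]$, so $\mu=0$.

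(c) Substituting $t=ps$ in $\sigma$ gives a lift over the completion of $T[s]$. Write its one-form as $\sum_j\alpha_js^j+\sum_j\beta_js^jds$, with $\alpha_j\in\Omega^1_T$ and $\beta_j\in T$. It is closed, so $(j+1)\alpha_{j+1}=d\beta_j$, and
\[
\theta_{\rho'}-\theta_\rho=\sum_{j\geq0}\alpha_{j+1}=\sum_{j\geq0}d\Big(\frac{\beta_j}{j+1}\Big).
\]
The coefficient of $t^j$ in an element of $(p,t)^m$ is divisible by $p^{\max(m-j,0)}$, and $t^jdt=p^{j+1}s^jds$. So a term with $m\geq1$ curvature factors contributes to $\beta_j/(j+1)$ an element of valuation at least
\[
(r-1)m+\max(m,j)+1-\frac m4-\frac j4\ \geq\ r+\frac{\max(m,j)}2 .
\]
Hence $\sum_j\beta_j/(j+1)$ converges in $p^{r+1}T$.
\end{proof}

Let $y$ be a closed point of $\Spec\bar T$, and let $P$ be the $\bar B$-module $\bar\rho(y)$. A tangent vector $u$ at $y$ has a Kodaira--Spencer class $\kappa(u)\in\Ext^1_{\bar B}(P,P)$. The value at $y$ of $\omega/p^r$ is a Hochschild cocycle. Its class $o(y)\in\Ext^2_{\bar B}(P,P)$ is the obstruction to lifting to level $r+1$ at $y$.

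\begin{lemma}\label{lem:leading}
There is a perfect pairing $\Ext^2_{\bar B}(P,P)\times\Ext^1_{\bar B}(P,P)\to k$, depending only on $P$ and $\bar\xi_V$, such that
\[
(p^{-r}\theta_\rho)(u)=\pm\langle o(y),\kappa(u)\rangle\quad\text{in }k.
\]
\end{lemma}

\begin{proof}
We have $\Ext^i_{\bar B}(P,P)=\HH^i(\bar B,\End_kP)$. Put $\langle o,\kappa\rangle=\tr\big(\bar\xi_V\cap(o\cup\kappa)\big)$. The trace identifies $\HH_1(\bar B,\End_kP)$ with the dual of $\HH^1(\bar B,\End_kP)$, so the pairing is perfect by Lemma~\ref{lem:local-CY}(a).

Modulo $p^{r+1}$, the form $\theta_\rho$ is the value on $c_3$ of the cochain
\[
\pm\tfrac12\tr\Big(\rho(a_0)\big(\omega(a_1,a_2)\,d\rho(a_3)+d\rho(a_1)\,\omega(a_2,a_3)\big)\Big).
\]
This gives $\pm\frac12\tr\big(\bar\xi_V\cap(o\cup\kappa+\kappa\cup o)\big)$. The cup product is graded commutative after capping and taking the trace, and $o$ has even degree. So the two terms are equal.
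\end{proof}

\subsection{The crystalline class}

A \emph{family of modules} on a smooth $k$-variety $Y$ is a morphism $f:Y\to X$ together with an $f^*\Ab$-module which is locally free of rank $n$ over $\sh{O}_Y$.

Locally on $Y$, we can trivialize the module, find a small set $V$ containing the image of $f$, and choose a lift $T$ of $\sh{O}_Y$ and a lift $\rho$ of level $1$. The form $\theta_\rho$ has a class in $H^1(\Omega_T^\bullet)$, which is crystalline cohomology. By Lemmas~\ref{lem:local-CY} and~\ref{lem:invariance}, this class does not depend on the choices. Moreover $H^1_{\crys}(-/W)$ is a Zariski sheaf on $Y$, because $H^0_{\crys}(-/W)$ is the constant sheaf $W$, which is flasque. So the local classes glue to the \emph{Chern--Simons class}
\[
\theta(Y)\in H^1_{\crys}(Y/W).
\]
It is compatible with pullback of families.

The Severi--Brauer variety of $\Ab|_U$ parameterizes the quotients of $\Ab|_U$ which are modules of dimension $n$. Let $Z$ be its closure in the Grassmannian of rank $n$ quotients of $\Ab$ over $X$. This is a projective variety. The universal quotient on $Z$ is a module, since this is a closed condition.

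\begin{proposition}\label{prop:vanishing}
For any morphism $C\to Z$ from a smooth projective curve, $\theta(C)=0$.
\end{proposition}

\begin{proof}
By \cite[Theorem 7.3]{dJ96}, there is a surjection $Y\to Z$ from a smooth projective variety, invariant under a finite group $G$, such that $k(Y)^G$ is a finite purely inseparable extension of $k(Z)$. The class $\theta(Y)$ is $G$-invariant.

Let $a:Y\to\Alb(Y)$ be an Albanese map. The morphism $\sum_{g\in G}a\circ g$ is $G$-invariant. After composing with a power of Frobenius, it descends to a rational map on $Z$. That map is constant on the projective spaces which are the fibers over $U$, so it descends to $X$. By Lemma~\ref{lem:albanese}, it is constant.

The group $H^1_{\crys}(Y/W)$ is torsion-free, and $a^*$ identifies it with $H^1_{\crys}(\Alb(Y)/W)$ \cite[II.3.11.2]{Ill79}. Hence $\sum_gg^*$ acts on it by zero. So $|G|\,\theta(Y)=0$, and $\theta(Y)=0$.

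Finally, there is a finite cover $C'\to C$ by a smooth projective curve such that $C'\to Z$ factors through $Y$. Then $\theta(C')=0$, and $H^1_{\crys}(C/W)\to H^1_{\crys}(C'/W)$ is injective.
\end{proof}

\section{Ramification}

In characteristic zero, a symmetric hereditary order is Azumaya. In characteristic $p$ it can be wildly ramified. An example is the enveloping algebra of the Heisenberg Lie algebra, along the divisor where the central generator vanishes. In this section, we show that such ramification always obstructs the center at the first order.

\begin{proposition}\label{prop:ramification}
Let $R$ be the local ring of a normal $k$-variety at a point of codimension one, with fraction field $K$. Let $\Lambda$ be a symmetric hereditary $R$-order in a central simple $K$-algebra $D$. Let $\tilde\Lambda$ be a flat $\ZZ/p^2$-algebra with $\tilde\Lambda/p\tilde\Lambda=\Lambda$, and let $\tilde D$ be its localization lifting $D$. If every element of $K$ lifts to a central element of $\tilde D$, then $\Lambda$ is Azumaya.
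\end{proposition}

We begin with a fact about derivations. A \emph{graded field} is a commutative $\ZZ$-graded ring in which every non-zero homogeneous element is invertible.

\begin{lemma}\label{lem:derivation}
Let $E$ be a graded field of characteristic $p$, and let $\partial$ be a non-zero derivation of $E$ such that $E$ is finite over $\ker\partial$. Then $x^{p-1}\partial x\notin\partial E$ for some homogeneous $x\in E$.
\end{lemma}

\begin{proof}
Hochschild's identity \cite{Hoc55} reads $\partial^{p-1}(x^{p-1}\partial x)=x^{p-1}\partial^px-(\partial x)^p$. Applying it to the derivations $\partial^{p^i}$, we get by induction
\begin{equation}\label{eq:hochschild}
\partial^{p^i-1}(x^{p-1}\partial x)=x^{p-1}\partial^{p^i}x-\big(\partial^{p^{i-1}}x\big)^p\qquad(i\geq1).
\end{equation}
Let $m\geq1$ be minimal such that $\partial^{p^m}=\sum_{i<m}c_i\partial^{p^i}$ with the $c_i$ in the fraction field of $E$. The operator $\partial^{p^m-1}-\sum_{i<m}c_i\partial^{p^i-1}$ kills $\partial E$. If the lemma fails, then \eqref{eq:hochschild} gives
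\[
\partial^{p^{m-1}}x=\sum_{1\leq i<m}c_i^{1/p}\,\partial^{p^{i-1}}x
\]
for all homogeneous $x$, hence for all $x$. So $\partial,\ldots,\partial^{p^{m-1}}$ are linearly dependent over an extension of the fraction field, and thus over the fraction field itself. This contradicts the choice of $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ramification}]
\emph{Step 1: reduction to a division algebra.} The center of $\tilde\Lambda$ maps to $R$ with nilpotent kernel, and its image contains $R^p$. So the two rings have the same \'etale algebras, and the hypotheses are preserved by \'etale base change. We may therefore replace $R$ by its strict henselization.

Over a symmetric $R$-order, every simple module has a non-trivial self-extension, by duality. By the structure of hereditary orders over a henselian ring, $\Lambda$ is then a matrix algebra over the valuation ring of a division algebra. Matrix units lift to $\tilde\Lambda$. So we may assume that $D$ is a division algebra and that $\Lambda$ is its valuation ring. Suppose that $D\neq K$.

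Let $v$ be the normalized valuation of $D$, and $\fP$ the maximal ideal. The residue field of $R$ is separably closed. So $\Lambda/\fP$ is a purely inseparable field extension of it, on which a uniformizer acts trivially by conjugation. Hence $\gr D=\bigoplus_i\fP^i/\fP^{i+1}$ is a graded field, finite over $\gr K$.

\vspace{1mm}
\emph{Step 2: the elements closest to the center.} For $a\in D$, put
\[
u(a)=\min_{y\neq0}\big(v([a,y])-v(y)\big),\qquad w(a)=\max_{f\in K}v(a-f).
\]
These are additive norms on $D/K$ whose unit balls are $R$-lattices. So $u-w$ has a maximum $s$ on $D\setminus K$, and $s\geq1$ since $\gr D$ is commutative. Thus
\begin{equation}\label{eq:approx}
\text{every $a\in D$ is congruent modulo $K$ to an element of valuation $\geq u(a)-s$.}
\end{equation}

Let $E^j=\{a\in D: v(a)\geq j,\ u(a)\geq j+s\}$. An element $a\in E^j$ has a symbol $\bar a\in\gr_jD$, and $\ad_a$ induces a derivation $\partial_a$ of $\gr D$ of degree $j+s$. We have $E^iE^j\subset E^{i+j}$ and $\partial_{ab}=\bar a\partial_b+\bar b\partial_a$. The symbols form a graded subfield $E\subset\gr D$ containing $\gr K$. The derivations $\partial_a$ with $\bar a=0$ span a graded $E$-submodule $I\subset\Der(\gr D)$. We obtain a $\gr K$-linear derivation
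\[
\delta:E\to\Der(\gr D)/I,\qquad \delta\bar a=\partial_a.
\]

It is not zero. Indeed, take $a$ with $v(a)=w(a)=j$ and $u(a)=j+s$. If $\partial_a=\partial_b$ for some $b\in E^j$ with $v(b)>j$, then $w(a-b)=j$ and $u(a-b)>j+s$, contrary to the definition of $s$.

\vspace{1mm}
\emph{Step 3: we have $\bar a^{p-1}\delta\bar a\in\delta E$ for all $a\in E^j$.} We identify $p\tilde D$ with $D$. Let $\tilde t\in\tilde\Lambda$ lift a uniformizer. It normalizes the subring $F^0=\tilde\Lambda+p\fP^{-1}$. So $F^i=\tilde t^{\,i}F^0$ is a multiplicative filtration of $\tilde D$. The image of $F^i$ in $D$ is $\fP^i$, and $F^i\cap p\tilde D=p\fP^{i-1}$.

Since $\ad_{a^p}=\ad_a^p$, we have $u(a^p)\geq pj+ps$. By \eqref{eq:approx}, $a^p=f+a'$ with $f\in K$ and $v(a')\geq pj+(p-1)s$. Choose lifts $\tilde a\in F^j$ and $\tilde a'\in F^{pj+(p-1)s}$, and put $\tilde f=\tilde a^p-\tilde a'$. For $\tilde y\in F^i$ with reduction $y$,
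\begin{equation}\label{eq:binomial}
[\tilde f,\tilde y]=p\,[a,y]\,a^{p-1}+\sum_{m=2}^{p-1}\binom pm\ad_a^m(y)\,a^{p-m}+\Big(\ad_{\tilde a}^p(\tilde y)-[\tilde a',\tilde y]\Big).
\end{equation}
The middle sum lies in $p\fP^{i+pj+2s}$. Induction on $m$ shows that
\[
\ad^m_{\tilde a}(F^i)\subset F^{i+m(j+s)}+p\fP^{i+mj+(m-1)s-1}\subset F^{i+mj+(m-1)s}.
\]
So the last term of \eqref{eq:binomial} lies in $F^{i+pj+(p-1)s}$. It vanishes modulo $p$, and $(p-1)s-1\geq2s$ because $p\geq5$. Hence it also lies in $p\fP^{i+pj+2s}$.

By hypothesis, $\tilde f-pb$ is central for some $b\in D$. Then \eqref{eq:binomial} gives
\[
v\big([b,y]-[a,y]a^{p-1}\big)\geq v(y)+pj+2s
\]
for all $y$. In particular $u(b)\geq pj+s$, and by \eqref{eq:approx} we may take $b\in E^{pj}$. Then $\partial_b=\bar a^{p-1}\partial_a$, as required.

\vspace{1mm}
Graded modules over $E$ are free. So we can compose $\delta$ with a homogeneous $E$-linear map to $E$ and obtain a non-zero derivation of $E$. By Step 3, it contradicts Lemma~\ref{lem:derivation}.
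\end{proof}

\section{Lifting the center}\label{sec:lift}

We return to the Calabi--Yau threefold $A$ over $W$, and consider the following statement.
\begin{enumerate}
\item[$(*_r)$] For every small $V\subset U$, the algebra $\Ah(V)/p^r$ is Azumaya of rank $n^2$ over its center.
\end{enumerate}
The center of an Azumaya algebra is a direct summand, and it commutes with reduction. So under $(*_r)$, the center of $\Ah(V)/p^r$ is a flat lift of $\sh{O}_X(V)$. In particular it is smooth over $W/p^r$.

\begin{proposition}\label{prop:induction}
Assume $(*_r)$. If $r=1$, or if $X\setminus U$ has codimension at least $2$, then $(*_{r+1})$ holds.
\end{proposition}

\begin{proof}
Let $V\subset U$ be small and $B=\Ah(V)$. The scheme $\sh{R}$ of homomorphisms from $B/p^r$ to $M_n$ is a $\mathrm{PGL}_n$-torsor over the spectrum of the center \cite{Art69}. So it is smooth and affine over $W/p^r$.

\vspace{1mm}
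\emph{Step 1: every homomorphism $\bar B\to M_n(\bar T)$ has a lift of level $r$, and any two such lifts are $r$-homotopic.} Existence follows from smoothness. Given two lifts, smoothness also gives a $(T/p^r)[\![t]\!]$-point of $\sh{R}$ whose values at $t=0$ and $t=p$ are their reductions modulo $p^r$. Lift it to a linear map $\sigma:B\to M_n(T[\![t]\!])$. After adding a term $p^r\alpha+p^{r-1}t\beta$, with $\alpha,\beta:B\to M_n(T)$, the map $\sigma$ has the required values. Its curvature lies in $p^{r-1}(p,t)$. Note that for $r=1$, the statement holds for every small $V\subset X$.

\vspace{1mm}
\emph{Step 2: the obstruction.} Choose a smooth formal lift $T_{\sh{R}}$ of $\sh{O}(\sh{R})$, and a lift $\rho_{\sh{R}}$ of the universal homomorphism. Its curvature, divided by $p^r$, defines a class
\[
o\in\HH^2\big(\bar B,M_n(\bar T_{\sh{R}})\big).
\]
The algebra $\bar B$ is Azumaya over a smooth variety. So this group is the space of sections of the pullback of $\bigwedge^2T_V$, and its fiber at a point $y$, with module $P$, is $\Ext^2_{\bar B}(P,P)$. Similarly $\Ext^1_{\bar B}(P,P)=T_xV$, where $x\in V$ is the image of $y$.

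Any lift of level $r$ is congruent modulo $p^r$ to a pullback of $\rho_{\sh{R}}$. Its obstruction classes at closed points are therefore values of $o$.

\vspace{1mm}
\emph{Step 3: we have $o(y)=0$ for every closed point $y$.} Let $u\in T_xV$ be non-zero. Take a general complete intersection curve of large degree through $x$ tangent to $u$, and normalize its component through $x$. This gives a morphism $f:C\to X$ from a smooth projective curve. If $r>1$, then $f(C)\subset U$ by the assumption on the codimension. By Tsen's theorem, $f$ lifts to $Z$, so we have a family of modules on $C$.

Cover $C$ by two affine open sets $C_1,C_2$ on which the module is free, with $f(C_i)$ contained in a small set $V_i$. We arrange that $V_1=V$, that the point of $C$ over $x$ lies in $C_1$ and is sent to $y$ by the trivialization, and that $V_2\subset U$ if $r>1$.

Lift $C$ to a smooth formal curve over $W$, with rings $T_1,T_2,T_{12}$ on $C_1,C_2,C_1\cap C_2$. Choose lifts of level $r$ over each of these rings, using $V_1\cap V_2$ for the last one. Let $\theta_1,\theta_2,\theta_{12}$ be their one-forms. By Step 1 and Lemma~\ref{lem:invariance}, each $\theta_i-\theta_{12}$ lies in $d(p^{r+1}T_{12})$. So
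\[
\theta_1-\theta_2=d\phi_{12}\quad\text{with }\phi_{12}\in p^{r+1}T_{12}.
\]
By Proposition~\ref{prop:vanishing}, $\theta_i=d\phi_i$ with $\phi_i\in T_i$. After adding a constant to $\phi_2$, we have $\phi_1-\phi_2=\phi_{12}$. Modulo $p^{r+1}$, the $\phi_i$ glue to a function on a smooth proper curve over $W/p^{r+1}$, and this function is constant. Hence $\theta_1\equiv0$ modulo $p^{r+1}$.

Lemma~\ref{lem:leading} now gives $\langle o(y),u\rangle=0$. Since $u$ is arbitrary, $o(y)=0$.

\vspace{1mm}
\emph{Step 4: conclusion.} We have $o=0$. So we can correct $\rho_{\sh{R}}$ to a homomorphism
\[
B/p^{r+1}\to M_n(T_{\sh{R}}/p^{r+1}).
\]
It is injective, because it is injective modulo $p$ and both sides are flat. Thus $B/p^{r+1}$ satisfies the polynomial identities of $n\times n$ matrices. Its simple quotients are those of $\bar B$, so they are all isomorphic to $M_n(k)$. By the Artin--Procesi theorem \cite[13.7.14]{MR01}, a ring with these two properties is Azumaya of rank $n^2$.
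\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a Calabi--Yau threefold over $W$ such that $A/pA$ is finite over its center. Then there are a locally free coherent sheaf $\sh{A}$ of algebras on $\PP^3_W$ and a $W$-linear equivalence
\[
\qgr(A)\cong\Coh(\sh{A})
\]
sending $\sh{O}$ to $\sh{A}$.
\end{theorem}

\begin{proof}
The statement $(*_1)$ is the definition of $U$, so $(*_2)$ holds. Proposition~\ref{prop:ramification} then applies to the stalk of $\Ah/p^2$ at each point of codimension one. It shows that $X\setminus U$ has codimension at least $2$. By Proposition~\ref{prop:induction}, $(*_r)$ holds for all $r$. In particular there is a multiplicative reduced norm on $\Ah|_U$, with central values.

The sheaf $\Ab$ is reflexive. So, by induction on $r$, sections of $\Ah/p^r$ extend uniquely across $X\setminus U$, and the same is true for $\Ah$. Choose lifts $\tilde z_i\in A_1$ of the $z_i$. We obtain central elements
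\[
u_{ij}=\Nrd(\tilde z_j\tilde z_i^{-1})\in\Ah(X_{z_i}).
\]
They satisfy $u_{il}=u_{ij}u_{jl}$ on overlaps, and $u_{ij}$ reduces to $(z_j/z_i)^n$.

Let $\pi:X\to\PP^3_k$ be the finite map $[z_0^n:\cdots:z_3^n]$. We let the coordinate $x_j/x_i$ act by $u_{ij}$. This makes $\pi_*\Ah$ a sheaf of algebras on the formal completion of $\PP^3_W$. It is complete and torsion-free with locally free reduction, so it is coherent and locally free. By Grothendieck's existence theorem it comes from a sheaf $\sh{A}$ on $\PP^3_W$, and the two sheaves have the same coherent modules.

Thus a coherent $\sh{A}$-module is a compatible system of finitely generated graded modules over the rings $\hat A_{z_i}$. The shift of grading is an autoequivalence $s$ of $\Coh(\sh{A})$. On modules killed by $p$, it is the twist by an ample line bundle on $X$. We claim that for every coherent $\sh{F}$ and $j\gg0$, the module $s^j\sh{F}$ is globally generated and has no higher cohomology. If $\sh{F}$ is torsion, this follows from Serre's theorem by filtering. If $\sh{F}$ is flat over $W$, it follows from the case of $\sh{F}/p\sh{F}$ by Nakayama's lemma. The general case is an extension of these two.

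So $s$ is ample in the sense of Artin and Zhang, and \cite[Theorem 4.5]{AZ94} gives
\[
\Coh(\sh{A})\cong\qgr(A'),\qquad A'=\bigoplus_{j\geq0}H^0(s^j\sh{A}).
\]
For $j\gg0$, the natural map $A_j\to A'_j$ is a map of finite free $W$-modules which is an isomorphism modulo $p$. Hence $\qgr(A')\cong\qgr(A)$.
\end{proof}

\section{Complex threefolds and Donaldson--Thomas invariants}

\subsection{Threefolds over $\CC$}

\begin{proposition}\label{prop:one-prime}
Let $R\subset\CC$ be a finitely generated subring which is smooth over $\ZZ$, and let $A_R$ be a strongly noetherian Calabi--Yau threefold over $R$. Suppose that one closed fiber of characteristic at least $5$ is finite over its center. Then $\qgr(A_R\otimes_R\CC)\cong\Coh(\sh{A})$ for a locally free coherent sheaf $\sh{A}$ of algebras on $\PP^3_{\CC}$.
\end{proposition}

\begin{proof}
The closed point gives a map $R\to k=\overline{\mathbb{F}}_p$. Choose \'etale coordinates at this point, and lift their values to algebraically independent elements of the uncountable ring $W$. Hensel's lemma gives an injective lift $R\to W$. The algebraic closure of the fraction field of $W$ is isomorphic to $\CC$ as an $R$-algebra, because the two fields have the same transcendence degree over $R$. So we may assume $R\subset W\subset\CC$.

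Apply Theorem~\ref{thm:main} to $A_R\otimes_RW$. The equivalence extends to a $W$-linear equivalence between $\QGr$ and quasi-coherent modules. Now take the objects with a compatible action of $\CC$ on both sides, and then the noetherian ones among them.
\end{proof}

\begin{definition}\label{def:reductions}
A graded algebra $S$ over $\CC$ has \emph{centrally finite reductions} if $S=S_R\otimes_R\CC$, where $R\subset\CC$ is finitely generated, $S_R$ is a strongly noetherian graded algebra over $R$, and the fibers of $S_R$ at a Zariski dense set of closed points are finite over their centers.
\end{definition}

This property of $S_R$ is preserved when $R$ is replaced by a larger finitely generated subring.

\begin{theorem}\label{thm:quotient}
Let $S$ be an Artin--Schelter regular algebra over $\CC$ with centrally finite reductions. If a graded quotient $A$ of $S$ is a Calabi--Yau threefold, then $\qgr(A)\cong\Coh(\sh{A})$ for a locally free coherent sheaf $\sh{A}$ of algebras on $\PP^3_{\CC}$.
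\end{theorem}

\begin{proof}
We enlarge $R$ several times, keeping it smooth over $\ZZ$. We may assume that $A$ comes from a quotient $A_R$ of $S_R$, and that $A_R$ is flat over $R$, by generic flatness for strongly noetherian algebras \cite{ASZ99}. We may also assume that the minimal free resolution of the trivial $S$-module is defined over $R$, and that both it and its dual resolve shifts of $R$.

Then local cohomology over $S_R$ has finite cohomological dimension, and the local cohomology of $S_R$ is finite over $R$ in each degree. Every finitely generated graded $S_R$-module has a finite projective resolution, so it has the same finiteness property. Cohomology in $\QGr(A_R)$ can be computed over $S_R$ \cite[\S8]{AZ94}. Hence $\sh{C}(A_R)$ is defined, and its morphism complexes are perfect over $R$. Tensoring the resolution of $R$ with $A_R$ gives an exact complex in $\qgr(A_R)$, which shows that finitely many $\sh{O}(j)$ generate. So $\sh{C}(A_R)=\Perf(E)$ for a proper dg algebra $E$ over $R$.

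The dg algebra $E\otimes_R\CC$ is smooth and proper. By \cite{Toe08}, it comes from a smooth proper dg algebra $E'$ over a larger $R$. As $E'$ is homotopically of finite presentation \cite{TV07}, the equivalence over $\CC$ descends to a map $E'\to E$, which is an equivalence after localizing $R$. So we may assume that $\sh{C}(A_R)$ is smooth.

The class $\xi$ descends because Hochschild homology commutes with filtered colimits. Conditions (b) and (c) of Definition~\ref{def:CY} concern perfect complexes of $R$-modules, so they hold after one more localization. Thus $A_R$ is a Calabi--Yau threefold over $R$, and Proposition~\ref{prop:one-prime} applies.
\end{proof}

\begin{remark}
The following algebras have centrally finite reductions, and so do their polynomial extensions.
\begin{enumerate}[(a)]
\item Quantum polynomial rings and quantum matrix algebras with arbitrary parameters. Over a finite field the parameters are roots of unity.
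\item Homogenized enveloping algebras of finite-dimensional Lie algebras, and homogenized Weyl algebras. In characteristic $p$ they are finite over their $p$-centers.
\item Sklyanin algebras of dimension $3$ and $4$. Over a finite field the translation of the elliptic curve has finite order \cite{ST94}.
\end{enumerate}
Their standard models are strongly noetherian by the criteria of \cite[\S4]{ASZ99}.
\end{remark}

\subsection{Donaldson--Thomas invariants}

Let $\Hilb^h(A)$ be the Hilbert functor of \cite{AZ01}, which parameterizes quotients of $\sh{O}$ in $\qgr(A)$ with Hilbert polynomial $h$.

\begin{corollary}\label{cor:DT}
Let $A$ be a complex Calabi--Yau threefold as in Proposition~\ref{prop:one-prime} or Theorem~\ref{thm:quotient}. Then $\Hilb^h(A)$ is a projective scheme. If $\deg(h)\leq1$, it has a symmetric obstruction theory, and so defines the DT invariant
\[
\int_{[\Hilb^h(A)]_{\vir}}1 .
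\]
\end{corollary}

\begin{proof}
We first compare Hilbert polynomials. On the special fiber in Theorem~\ref{thm:main}, the twist by $\sh{O}_{\PP^3}(1)$ is the shift of the grading of $A$ by some $N>0$. A coherent $\sh{A}$-module $\sh{F}$ over $\CC$ has a flat model over a finite extension of $W$, and Euler characteristics are constant in flat families. So
\[
\chi\big(\sh{F}\otimes\sh{O}_{\PP^3}(j)\big)=\chi\big(\sh{F}(Nj)\big).
\]
Hence $\Hilb^h(A)$ is the scheme of quotient modules of $\sh{A}$ with Hilbert polynomial $h(Nj)$ on $\PP^3$. This is a closed subscheme of a Quot scheme, so it is projective.

The proof of Proposition~\ref{prop:special} works over $\CC$. It shows that $\sh{A}$ has finite global dimension and that its generic stalk is simple. By Definition~\ref{def:CY}, the Serre functor is $[3]$ and $H^1(\sh{A})=0$. These are the hypotheses under which \cite{Liu19} constructs a symmetric obstruction theory on the Hilbert schemes with $\deg(h)\leq1$.
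\end{proof}

\end{document}
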